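\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eq}{{\rm eq}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\begin{document}
\title{Counting Dark Excitons by Photoluminescence:
Exact Limits on the Plasma Contribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attenuation $\beta$ of the 1s photoluminescence below its
thermodynamic value constrains the entire exciton population of a
dilute quantum-well system, bright and dark. For arbitrary
scattering rates at a common carrier and lattice temperature, the
stationary exciton density lies between $\beta$ and 1 times the Saha
value, and two luminescence delay times fix it exactly. The plasma
directly supplies at most a fraction $\Gamma/[\gamma(1-\beta)]$ of the
line, where $\Gamma$ and $\gamma$ are the radiative and homogeneous
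widths. For carriers hotter than the lattice, an optimal lower bound
on the exciton density remains.
\end{abstract}
\maketitle

The photoluminescence (PL) of a nonresonantly excited quantum well
peaks at the 1s resonance, but what this peak says about excitons has
long been disputed. Kira et al.\ predicted that a Coulomb-correlated
plasma emits at the same energy~\cite{kira98}, an interpretation that
was soon questioned~\cite{hannewald}. Chatterjee et
al.~\cite{chatterjee} measured the ratio $\beta$~\cite{schnabel} of
the 1s PL to the value that the Kubo-Martin-Schwinger (KMS) relation
predicts from the absorption. They always found $\beta<1$, fitted it
with a plasma source and an adjustable number of bright excitons, and
assigned the line to the plasma at high temperature or density. Later
work refined the theory~\cite{hoyer06} and identified the plasma as
the only source above 30\,K~\cite{hoyer05}. The total exciton number
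was held to be inaccessible, since only states in the light cone
radiate, and radiative hole burning~\cite{piermarocchi} makes these
states unrepresentative of the rest.

Dark excitons can be counted with THz pulses~\cite{kira01,kaindl}.
Interband methods have relied on specific kinetic models. Szczytko et
al.~\cite{szczytko} analyzed the continuum PL using thermalized
excitons and a fitted formation coefficient, and concluded that a
minority of excitons can dominate the line. More recent studies of
dark populations use rate equations for a few
reservoirs~\cite{kurdyubov,dai}. In this paper neither the exciton
distribution nor the scattering rates are taken as known, and we ask
two questions. \textit{How much of the 1s PL can a plasma supply? Can
PL alone determine the total number of excitons?}

We consider dilute excitons coupled to a thermal electron-hole plasma,
to phonons, and to disorder. Their state $\rho$ consists of the
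densities $N_b$ in the bright levels $b$, with projectors $P_b$, and a
density matrix $\rho_d$ for all dark states. The total exciton density
is $N_X=\Tr\rho=\sum_bN_b+\Tr\rho_d$. The kinetic equations are
\begin{subequations}
\label{eq:kin}
\begin{align}
\dot N_b&=-\gamma_bN_b+\sum_{b'}k_{bb'}N_{b'}+\Tr(A_b\rho_d)+s_b,
\label{eq:bright}\\
\dot\rho_d&=\cD\rho_d+\sum_bN_b\sigma_b+S_d .
\label{eq:dark}
\end{align}
\end{subequations}
The total decay rate $\gamma_b$ is the homogeneous width of level $b$.
It includes the radiative rate $\Gamma_b$, so the emitted flux is
$J=\sum_b\Gamma_bN_b$. The rates $k_{bb'}\ge0$ connect different bright
levels, and the positive semidefinite matrices $A_b$ and $\sigma_b$
describe scattering into and out of the light cone. The plasma feeds
the bright and dark states through $s_b\ge0$ and $S_d\ge0$. In
particular, $s_b$ contains every Coulomb or phonon process by which
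unbound carriers drive the 1s emission directly. The generator $\cD$
describes any positivity-preserving evolution of the dark states,
including spin and disorder-induced coherences, ionization, and
scattering into the light cone. All coefficients may depend on the
plasma density and on both temperatures.

Equations~(\ref{eq:kin}) include every linear Boltzmann model of
exciton kinetics. They treat the bright levels as well-defined
quasiparticle states without memory and without coherence to other
states. This requires densities below the Mott transition and
$\hbar\gamma_b$ small compared with $k_BT$ and the binding energy $E_b$.
Exciton-exciton collisions and nonradiative exciton losses are left
out for now. The word ``exact'' below refers to this framework.

We abbreviate Eqs.~(\ref{eq:kin}) as $\dot\rho=\cL\rho+S$ and use a
finite area and an energy cutoff. Since all couplings are positive,
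$e^{\cL t}$ preserves positivity. We assume that no state traps an
exciton forever, so that
\begin{equation}
\cG=-\cL^{-1}=\int_0^\infty e^{\cL t}dt,\qquad
\cG_d=-\cD^{-1}=\int_0^\infty e^{\cD t}dt
\end{equation}
exist and preserve positivity as well. The stationary state is
$\rho=\cG S$. An exciton placed in level $b$ lives for a mean time
$\tau_b=\Tr\cG P_b$ before it radiates or is ionized. It radiates with
probability $y_b=\sum_{b'}\Gamma_{b'}\Tr(P_{b'}\cG P_b)$.

Suppose first that plasma and lattice share a temperature $T$, as
observed for a lattice at 50\,K~\cite{chatterjee}. Without radiative
decay, the excitons would then reach the state $\rho^\eq$ of chemical
equilibrium with the plasma. This is the only thermodynamic input that
we need, and it reads
\begin{equation}
\cL\rho^\eq+S=-\sum_b\Gamma_bN_b^\eq P_b .
\label{eq:eq}
\end{equation}
We write $N_S=\Tr\rho^\eq$. For the 1s band this is the Saha density
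$n_en_h/K$, with $K=(m_rk_BT/2\pi\hbar^2)\exp(-E_b/k_BT)$, free-carrier
densities $n_{e,h}$, and reduced mass $m_r$. The KMS prediction,
normalized to the continuum PL, is the flux
$J^\eq=\sum_b\Gamma_bN_b^\eq$. The attenuation factors are therefore
\begin{equation}
\beta_b=N_b/N_b^\eq,\qquad \beta=J/J^\eq,\qquad \beta_0=\min_b\beta_b .
\end{equation}
All three coincide when the light cone is treated as one
level~\cite{cone}, in which case we drop the index $b$.

Subtracting $\cL\rho+S=0$ from Eq.~(\ref{eq:eq}) gives
\begin{equation}
\rho^\eq-\rho=\cG\sum_b\Gamma_bN_b^\eq P_b\ \ge0 .
\label{eq:deficit}
\end{equation}
An exciton placed in $b$ stays there for a mean time of at least
$1/\gamma_b$. Hence $\beta_b\le1-\Gamma_b/\gamma_b$, and the 1s emission
must fall short of KMS. A second relation follows from the stationary
form of Eq.~(\ref{eq:dark}),
\begin{equation}
\rho_d=V+\sum_bN_bX_b,\qquad V=\cG_dS_d\ge0,\quad X_b=\cG_d\sigma_b\ge0 .
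\label{eq:split}
\end{equation}
Here $V$ describes the excitons that have not been bright since their
formation. Because Eq.~(\ref{eq:dark}) does not contain $\Gamma_b$, the
equilibrium state obeys Eq.~(\ref{eq:split}) \emph{with the same} $V$
and $X_b$. It is this fact that lets the unknown rates be eliminated.

To isolate the plasma contribution, we insert Eq.~(\ref{eq:split})
into Eq.~(\ref{eq:bright}) for both states:
\begin{equation}
\gamma_bN_b=f_b+\sum_{b'}M_{bb'}N_{b'},\qquad
(\gamma_b-\Gamma_b)N_b^\eq=f_b+\sum_{b'}M_{bb'}N_{b'}^\eq .
\label{eq:renewal}
\end{equation}
The matrix $M_{bb'}=k_{bb'}+\Tr(A_bX_{b'})\ge0$ accounts for excitons
that have been bright before. The flux $f_b=s_b+\Tr(A_bV)$ accounts for
pairs entering the light cone for the first time, and these emit the
share $p_b=f_b/(\gamma_bN_b)$ of the light from level $b$. Direct plasma
emission is part of this share, even if some of the dark states on the
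way to the light cone are counted as correlated plasma.

Take the level with $\beta_b=\beta_0$, and use
$N_{b'}\ge\beta_0N_{b'}^\eq$ in the first of Eqs.~(\ref{eq:renewal}).
The second then yields
$\gamma_bN_b\ge(1-\beta_0)f_b+(\gamma_b-\Gamma_b)N_b$, that is,
\begin{equation}
p_b\le\frac{\Gamma_b}{\gamma_b(1-\beta_0)} ,
\label{eq:share}
\end{equation}
with equality if all $\beta_b$ are equal. Thus pure plasma emission,
$p=1$, requires $\beta=1-\Gamma/\gamma$. Any stronger attenuation means
that excitons scattered out of the light cone come back. A calculation
that keeps this scattering in the linewidth but sets the dark
populations to zero may reproduce $\beta$, but it does not describe a
stationary state of Eqs.~(\ref{eq:kin}).

For orientation, Ref.~\cite{hoyer05} quotes a radiative lifetime of
about 13\,ps, or $\hbar\Gamma\approx0.05$\,meV, and a linewidth of
0.96\,meV. If this width is homogeneous and $\beta\le0.5$, then $p$ is
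at most about 0.1. A plasma majority would need
$\hbar\gamma<0.2$\,meV~\cite{numbers}. The first question is thereby
answered: \textit{at a common temperature, the plasma can directly
supply most of a stationary 1s line only if
$\gamma(1-\beta)<2\Gamma$. A collision-broadened line that lies well
below KMS is fed mainly by excitons.}

We now turn to their number. Applying Eq.~(\ref{eq:split}) to both
$\rho$ and $\rho^\eq$, we find
\begin{equation}
\rho_d-\beta_0\rho_d^\eq=(1-\beta_0)V
+\sum_b(\beta_b-\beta_0)N_b^\eq X_b\ \ge0 .
\end{equation}
Together with Eq.~(\ref{eq:deficit}), this proves
\begin{equation}
\beta_0\,\rho^\eq\le\rho\le\rho^\eq,\qquad
\beta_0N_S\le N_X\le N_S .
\label{eq:bounds}
\end{equation}
No dark state is depleted more strongly than the most depleted bright
one. Being a matrix inequality, the result also holds for the 1s band
alone, or for any other choice of the states that one calls excitons.
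With $E_b=8$\,meV and $m_r=0.05\,m_0$, we have
$K\approx7\times10^9$\,cm$^{-2}$ at 50\,K. A plasma with
$n_e=n_h=5\times10^9$\,cm$^{-2}$ is then accompanied by between
$0.7\beta_0$ and $0.7$ 1s excitons per free pair. If $\beta$ is
constant, the 1s and continuum PL both follow $n_en_h$ in the presence
of these excitons. Their common decay~\cite{hoyer05} therefore does
not single out the plasma.

The cluster expansion assigns the factorized part of the pair
occupation to the plasma~\cite{hoyer06}, whereas $\rho$ includes it.
For Boltzmann carriers, this part is a fraction
\begin{equation}
\beta_{\rm HF}=e^{-E_b/k_BT}\sum_k|\phi_{1s}(k)|^2
e^{-\hbar^2k^2/2m_rk_BT}<e^{-E_b/k_BT}
\end{equation}
of the equilibrium 1s occupation at every center-of-mass momentum,
where $\phi_{1s}$ is the normalized wave function. The correlated
remainder, which produces the THz resonance~\cite{kira01}, is thus at
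least $(\beta_0-\beta_{\rm HF})n_en_h/K$. At 50\,K it must be present
whenever $\beta_0>0.16$.

The bounds~(\ref{eq:bounds}) cannot be improved from $\beta$, $\Gamma$,
and $\gamma$ alone. Consider one bright level, ionized at the rate
$W=\Gamma\beta/(1-\beta)$ and scattered at the rate $\gamma-\Gamma-W$
into a dark level 1 that has no other coupling. Let a second dark
level exchange pairs only with the plasma, and fix all reverse rates
by detailed balance. The bright level and level 1 then hold $\beta$
times their equilibrium populations, while level 2 is in equilibrium.
Shifting statistical weight from level 1 to level 2 leaves $\beta$,
$\Gamma$, $\gamma$, and $N_S$ unchanged. It sweeps $N_X$ from
$\beta N_S$ up to $N_S$, apart from the small deficit of the bright
level itself.

Time resolution removes this remaining freedom. Let $\tau$ and $y$ be
the averages of $\tau_b$ and $y_b$ with the weights
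$\Gamma_bN_b^\eq/J^\eq$. Taking the trace of Eq.~(\ref{eq:deficit}), and
separately its radiative flux, gives
\begin{equation}
N_X=N_S-J^\eq\tau,\qquad y=1-\beta .
\label{eq:tau}
\end{equation}
The second relation is the reciprocity between emission and charge
collection known from solar cells~\cite{rau}. The first combines
Little's law~\cite{little} with a decomposition of the equilibrium
density by injecting reservoir, an idea used in mesoscopic
transport~\cite{buttiker}.

The lifetime $\tau$ is not a PL decay time, since ionized excitons can
form again. It can nevertheless be measured. On top of a stationary
background, apply either a weak resonant pulse ($R$), which populates
the bright levels with the above weights, or a weak pulse that creates
only free pairs ($C$). We assume that the carrier temperature stays
fixed. Let $j_R(t)$ and $j_C(t)$ be the additional total emission per
injected pair, and let $c_R(t)$ and $c_C(t)$ be the changes of the
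continuum PL. If the plasma were frozen, the resonantly injected state
$\rho_{\rm in}$ would evolve as $e^{\cL t}\rho_{\rm in}$, with an
emission flux $j(t)$ and an ionization flux $w(t)$. Its trace decreases
at the rate $j+w$, so that
\begin{equation}
\int j\,dt=y,\qquad\int w\,dt=1-y,\qquad\int t\,(j+w)\,dt=\tau .
\end{equation}

Now linearize the coupled exciton and plasma equations, and subtract
$e^{\cL t}\rho_{\rm in}$ from the change of $\rho$. What remains starts
from zero and is driven only by the injection of free pairs at the
rate $w(t)$. It therefore equals the response to continuum pumping at
that rate, including all density-induced changes of the scattering
coefficients. With $*$ denoting convolution in time,
\begin{equation}
j_R=j+w*j_C,\qquad c_R=w*c_C .
\label{eq:conv}
\end{equation}
The second equation gives $1-y=\int c_R\,dt/\int c_C\,dt$. If every pair
eventually radiates, $j_R$ and $j_C$ have unit area, and we denote their
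mean delays by $t_R$ and $t_C$. The first moment of
Eq.~(\ref{eq:conv}) is then $t_R=\tau+(1-y)t_C$. Inserting this into
Eq.~(\ref{eq:tau}), we arrive at
\begin{equation}
\frac{N_X}{N_S}=1-\frac{t_R-\beta\,t_C}{\tau_{\rm th}} .
\label{eq:count}
\end{equation}
Here $\tau_{\rm th}=N_S/J^\eq$ is the radiative lifetime of thermalized
excitons, which is fixed by the oscillator strength, the mass, and
$T$~\cite{andreani}. The ratio $N_X/N_S$ thus requires no absolute
intensity calibration. Nonradiative losses from the plasma can be
corrected for with the same two pulses~\cite{loss}. This settles the
second question: \textit{at a common temperature, the static spectra
confine the total exciton density to within a factor $1/\beta_0$, and
two PL delays determine it exactly, whatever the distribution and
however deep the hole burning.}

At a lattice temperature of 4\,K the carriers stay hotter than the
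phonons~\cite{chatterjee}, and Eq.~(\ref{eq:eq}) fails.
Equation~(\ref{eq:split}) and the definitions of $f_b$, $y_b$, and
$\tau_b$ remain valid. Regarding $V$ as a state with empty bright
levels, we have $\cL V=-S+\sum_bf_bP_b$. Hence
$\rho=V+\cG\sum_bf_bP_b$, and
\begin{equation}
J=\sum_bf_by_b,\qquad N_X=\Tr V+\sum_bf_b\tau_b .
\end{equation}
It follows that $N_X\ge J\min_b(\tau_b/y_b)$. The share of all photons
emitted on a first visit to the light cone,
$\sum_bf_b\Gamma_b/(\gamma_bJ)$, is at most
$\max_b\Gamma_b/(\gamma_by_b)$. For one bright level,
\begin{equation}
N_X\ge\frac{J\tau}{y},\qquad p=\frac{\Gamma}{\gamma y} .
\label{eq:hot}
\end{equation}
These relations need no detailed balance and allow for nonradiative
losses. The argument is of the return-time type due to
Kac~\cite{kac}, and Eq.~(\ref{eq:split}) is related to the mutual
linearity of Markov networks~\cite{mutual}. The bound in
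Eq.~(\ref{eq:hot}) is attained for $S_d=0$. No upper bound in terms of
$J$, $y$, and $\tau$ exists, because a dark level coupled only to the
plasma changes $N_X$ but none of these three quantities. For hot
carriers we thus obtain an optimal lower bound, not the total number.

The lower bound of Eq.~(\ref{eq:bounds}) extends to pulsed experiments
at fixed $T$. Let $\rho^\eq\propto n_en_h$ decay at a rate $\lambda(t)$,
let all coefficients depend on time, and let the excitons suffer an
additional uniform nonradiative loss at a rate $\kappa(t)\le\lambda(t)$.
Suppose that $\beta_b\ge c$ for all $b$ between $t_0$ and $t$, with a
constant $0\le c\le1$. At each instant, $\rho^\eq$ annuls the right-hand
side of Eq.~(\ref{eq:dark}). The difference
$\delta=\rho_d-c\rho_d^\eq$ therefore obeys
\begin{equation}
\dot\delta=(\cD-\kappa)\delta+\sum_b(N_b-cN_b^\eq)\sigma_b
+(1-c)S_d+c(\lambda-\kappa)\rho_d^\eq .
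\end{equation}
All three sources are positive, and
$\delta(t_0)\ge-c\rho_d^\eq(t_0)$. Integrating and taking the trace, we
obtain
\begin{equation}
N_X(t)\ge c\,\bigl[N_S(t)-Q\,N_S(t_0)\bigr] ,
\end{equation}
where $Q$ is the probability that an exciton drawn from
$\rho_d^\eq(t_0)$ stays in the dark states until $t$. If dark excitons
are ionized at a rate of at least $W_{\min}$, then
$Q\le e^{-W_{\min}(t-t_0)}$. The correction therefore dies out whenever
ionization is faster than the decay of $n_en_h$.

Finally, a weaker form of Eq.~(\ref{eq:bounds}) survives
exciton-exciton collisions. Consider the stationary Boltzmann equation
for nondegenerate populations $N_i$ at a common bath temperature,
\begin{equation}
0=C_i[N]+W_i(N_i^\eq-N_i)-\Gamma_iN_i .
\label{eq:boltz}
\end{equation}
The $W_i$ are ionization rates, and $C_i$ contains all collisions that
conserve the exciton number, linear or not. Put $\eta_i=N_i/N_i^\eq$.
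A collision channel with forward and backward fluxes $u$ and $v$
contributes $-(u-v)\ln(u/v)\le0$ to $\sum_iC_i\ln\eta_i$, which is the
usual $H$ theorem. Multiplying Eq.~(\ref{eq:boltz}) by $\ln\eta_i$ and
summing therefore gives
\begin{equation}
\sum_iW_iN_i^\eq(1-\eta_i)\ln\eta_i\ \ge\ \sum_i\Gamma_iN_i\ln\eta_i
\ \ge\ J\ln\beta ,
\label{eq:entropy}
\end{equation}
where the last step uses the convexity of $\eta\ln\eta$. The formation
flux $F=\sum_iW_iN_i^\eq$ and the ionization flux $F'=\sum_iW_iN_i$
satisfy $F-F'=J>0$. Since $(1-\eta)\ln\eta$ is concave, the left-hand
side of Eq.~(\ref{eq:entropy}) is at most $J\ln(F'/F)$. Hence
$\beta F\le F'<F$. With the thermal average $\overline W=F/N_S$, this
implies
\begin{equation}
\beta\,\frac{\overline W}{W_{\max}}\le\frac{N_X}{N_S}
\le\frac{\overline W}{W_{\min}} .
\label{eq:nonlinear}
\end{equation}
Only the spread of the ionization rates enters, and only the
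flux-averaged $\beta$ is needed.

In conclusion, the attenuation of the 1s PL carries quantitative
information about the dark excitons. Within the kinetic description
and at a common temperature, it bounds their density from both sides
and limits the direct plasma emission without any fitted population.
It excludes a plasma-dominated stationary line whenever
$\gamma(1-\beta)>2\Gamma$. The total density, left open in
Refs.~\cite{chatterjee,hoyer05}, follows from Eq.~(\ref{eq:count}). We
have not measured the two delays that enter this formula. Doing so
together with THz absorption would test it directly.

\begin{thebibliography}{99}
\bibitem{cone} In GaAs-type wells the light cone spans about 0.1\,meV
of kinetic energy. If the attenuation varies with angle or across an
inhomogeneous line, Eqs.~(\ref{eq:share}) and (\ref{eq:bounds}) require
its smallest value, while Eqs.~(\ref{eq:count}) and
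(\ref{eq:nonlinear}) require its average. In either case $\beta$ refers
to spectra corrected for reabsorption.
\bibitem{numbers} These figures are illustrative and are not a
reanalysis of the data. The lifetime is a typical value for GaAs-based
wells, and the quoted linewidth may be partly inhomogeneous. The value
$\beta\approx0.5$ is reported in Ref.~\cite{chatterjee} for high
densities at a 4\,K lattice, where Eq.~(\ref{eq:hot}) takes the place of
Eq.~(\ref{eq:share}).
\bibitem{loss} Let $Y=\int j_C\,dt\le1$, and let $t_R$ and $t_C$ be the
centroids of $j_R$ and $j_C$. By Eq.~(\ref{eq:conv}),
$\int j_R\,dt=y+(1-y)Y$, so the ratio of the two areas determines $Y$.
The centroid $t_w$ of $w$ is the centroid of $c_R$ minus that of $c_C$.
The first moment of Eq.~(\ref{eq:conv}) then gives
$\tau=[y+(1-y)Y]\,t_R-(1-y)Y\,t_C+(1-y)(1-Y)\,t_w$.
In all cases $j_R$ includes the photons re-emitted before the first
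collision. These make up a fraction $\Gamma/\gamma$ of the injected
pairs, have a mean delay $1/\gamma$, and leave in the specular
directions.
\end{thebibliography}

\end{document}
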